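\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Dt}{\mathcal D_t}
\newcommand{\Fd}[1]{\mathcal F_{d,#1}}
\newcommand{\NF}{\mathcal N}
\newcommand{\im}{\operatorname{Im}}

\title{\textbf{Scattering of the defocusing Calogero--Moser derivative NLS equation by a nonlinear Dollard factorization}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chen's theorem that every $L^2_+(\R)$ solution of
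\[
i\partial_tu+\partial_x^2u-2\Pi D(|u|^2)u=0
\]
scatters, with scattering state given by the distorted Fourier transform of the initial datum. We show that the solution at time $t<0$ is, up to an explicit phase and dilation, the nonlinear Fourier transform of $e^{ix^2/4t}u_0$. An elementary multiplier inequality shows that this transform is continuous on $L^2(\R)$. The theorem follows because $e^{ix^2/4t}u_0\to u_0$. No spectral theory, compactness argument or oscillatory integral estimate is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

A nonlinear wave scatters if it becomes indistinguishable from a linear wave at large times. This is usually hard to prove for large data in a scale-invariant space, since such data need be neither smooth nor localized. For the linear Schr\"odinger equation, by contrast, the asymptotics of every $L^2$ solution can be read off from a single identity.

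We obtain an identity of the same kind for the defocusing Calogero--Moser derivative nonlinear Schr\"odinger equation (CM-DNLS)
\begin{equation}\label{eq:CM}
i\partial_tu+\partial_x^2u-2\Pi D(|u|^2)u=0,\qquad (t,x)\in\R\times\R .
\end{equation}
Here $D=-i\partial_x$, and $\Pi$ is the orthogonal projection of $L^2(\R)$ onto $L^2_+(\R)$. We write $L^p_+(\R)$ for the $L^p$ functions whose Fourier transform is supported in $[0,\infty)$, and use the conventions
\[
\widehat f(\xi)=\int_\R e^{-ix\xi}f(x)\,dx,\qquad \langle f,g\rangle=\int_\R f\bar g\,dx,\qquad \|f\|_p=\|f\|_{L^p(\R)} .
\]

The linear identity is the Dollard factorization. For $t\ne0$, set
\[
M_t(x):=e^{ix^2/4t},\qquad (\Dt F)(y):=(4\pi it)^{-1/2}e^{iy^2/4t}F\Bigl(\frac y{2t}\Bigr).
\]
Expanding the square in the Schr\"odinger kernel gives
\begin{equation}\label{eq:dollard}
e^{it\partial_x^2}f=\Dt\,\widehat{M_tf},\qquad\text{and}\qquad \|\Dt F\|_2=(2\pi)^{-1/2}\|F\|_2 .
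\end{equation}
We prove that the solutions of \eqref{eq:CM} satisfy
\begin{equation}\label{eq:nl-dollard}
u(t)=\Dt\,\NF(M_tu_0),\qquad t<0,
\end{equation}
where $\NF(q)$ is the distorted Fourier transform of $q$ taken with $q$ itself as the potential. The function $M_tu_0$ is in general not in $L^2_+(\R)$, so we define $\NF$ on all of $L^2(\R)$. Once $\NF$ is known to be continuous, scattering follows by comparing \eqref{eq:dollard} with \eqref{eq:nl-dollard}.

Equation \eqref{eq:CM} goes back to Pelinovsky \cite{Pel}. G\'erard and Lenzmann \cite{GL} developed the Lax pair theory of its focusing counterpart. Killip, Laurens and Vi\c san \cite{KLV} proved global well-posedness of \eqref{eq:CM} in $L^2_+(\R)$, together with an explicit formula modeled on G\'erard's formula for the Benjamin--Ono equation \cite{Ger}. Frank and Read \cite{FR} constructed Jost solutions and the distorted Fourier transform in the focusing case.

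Several works treat long-time behavior. Kim and Kwon \cite{KK} proved soliton resolution for the focusing equation in a weighted space, using the pseudo-conformal symmetry, and Tian and Zhang \cite{TZ} study that problem in $L^2_+(\R)$ under further hypotheses. Gassot, G\'erard and Miller \cite{GGM} derived soliton resolution for the Benjamin--Ono equation from its explicit formula. Hadama \cite{Had} proved scattering for small $L^2$ data without using integrability. Killip, Laurens, Murphy and Vi\c san \cite{KLMV} gave an elementary proof of decay and scattering for data that are both small and localized.

Scattering for arbitrary data in $L^2_+(\R)$ is due to Chen \cite{Chen}, whose proof is the only one we know in this generality. It constructs generalized eigenfunctions by Fredholm theory, proves that the distorted Fourier transform is unitary, and transports the explicit formula to spectral variables. A weak limit is then identified by oscillatory integral estimates. In the proof below, one inequality (Lemma~\ref{lem:mult}) replaces the Fredholm argument, and \eqref{eq:nl-dollard} makes the other steps unnecessary. The only results about \eqref{eq:CM} that we quote are Theorems~\ref{thm:gwp} and~\ref{thm:explicit}, which are also the starting point of \cite{Chen}.

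\subsection{The Lax operator}

For $q\in L^2(\R)$, write
\[
V_q\psi:=q\,\Pi(\bar q\psi),\qquad L_q:=D+V_q .
\]
The operator $V_q$ maps $L^\infty$ to $L^1$ with norm at most $\|q\|_2^2$, and $\langle V_q\psi,\chi\rangle=\langle\psi,V_q\chi\rangle$. For $q\in L^2_+(\R)$, $L_q$ is the Lax operator of \eqref{eq:CM}.

For $\lambda\in\R$, the generalized eigenfunction $m_q(\cdot,\lambda)$ is the solution $m\in L^\infty(\R)$ of
\begin{equation}\label{eq:jost}
(L_q-\lambda)m=0\quad\text{in distributions},\qquad \lim_{x\to-\infty}e^{-i\lambda x}m(x)=1 .
\end{equation}
The distorted Fourier transform and the nonlinear Fourier transform are
\begin{equation}\label{eq:Fd}
\Fd q f(\lambda):=\int_\R f(x)\overline{m_q(x,\lambda)}\,dx,\qquad \NF(q):=\Fd q\,q .
\end{equation}
We prove in Section~\ref{sec:prelim} that $m_q$ exists and is unique, and that $\Fd q$ extends continuously from $L^1\cap L^2$ to $L^2$. For $q,f\in L^2_+(\R)$ and $\lambda>0$, these are the objects denoted by $m_-$ and $\Fd qf$ in \cite{Chen}.

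\subsection{Global well-posedness}

\begin{theorem}[{\cite[Theorem 1.1]{KLV}}]\label{thm:gwp}
Equation \eqref{eq:CM} is globally well-posed in $L^2_+(\R)$. In particular, its flow on smooth data extends to give a solution $u\in C(\R;L^2_+(\R))$ for each $u_0\in L^2_+(\R)$, and for each $t$ the map $u_0\mapsto u(t)$ is continuous on $L^2_+(\R)$.
\end{theorem}

\subsection{G\'erard-type explicit formula}

The Poisson integral of $f\in L^2_+(\R)$ is
\[
f(z)=\frac1{2\pi}\int_0^\infty e^{iz\xi}\widehat f(\xi)\,d\xi,\qquad z\in\C_+:=\{\im z>0\}.
\]
Let $X^*$ be the operator on $L^2_+(\R)$ that acts as $i\partial_\xi$ on $\widehat f\in H^1(0,\infty)$. Let $I_+f:=\widehat f(0_+)$ whenever this limit exists.

\begin{theorem}[{\cite[Theorem 1.7 and Proposition 4.10]{KLV}}]\label{thm:explicit}
The solution with initial datum $u_0\in L^2_+(\R)$ satisfies
\begin{equation}\label{eq:explicit}
u(t,z)=\frac1{2\pi i}I_+\bigl[(X^*+2tL_{u_0}-z)^{-1}u_0\bigr],\qquad t\in\R,\ z\in\C_+ .
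\end{equation}
Here $X^*+2tL_{u_0}$ is an extension of the algebraic sum, and $i(X^*+2tL_{u_0})$ is maximally accretive.
\end{theorem}

We use this only for $u_0\in\mathcal S_+(\R):=\mathcal S(\R)\cap L^2_+(\R)$. In that case $V_{u_0}$ is bounded and self-adjoint on $L^2_+(\R)$, and
\begin{equation}\label{eq:realization}
X^*+2tL_{u_0}=e^{-it\partial_x^2}X^*e^{it\partial_x^2}+2tV_{u_0},
\end{equation}
with domain $\{f\in L^2_+:e^{-it\xi^2}\widehat f\in H^1(0,\infty)\}$. Indeed, the two sides agree when $\widehat f\in C_c^\infty([0,\infty))$, such functions form a core for the right side, and $i$ times either side is maximally accretive.

\subsection{Main result}

Write $f^\sharp(x):=\overline{f(-x)}$.

\begin{theorem}[Chen \cite{Chen}]\label{thm:main}
Let $u\in C(\R;L^2_+(\R))$ be the solution of \eqref{eq:CM} with initial datum $u_0\in L^2_+(\R)$. Define $v_0^-,v_{0,\sharp}^-,v_0^+\in L^2_+(\R)$ by
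\[
\widehat{v_0^-}=\mathbf 1_{\xi>0}\,\Fd{u_0}u_0,\qquad
\widehat{v_{0,\sharp}^-}=\mathbf 1_{\xi>0}\,\Fd{u_0^\sharp}u_0^\sharp,\qquad
v_0^+=(v_{0,\sharp}^-)^\sharp .
\]
Then
\[
\lim_{t\to\pm\infty}\bigl\|u(t)-e^{it\partial_x^2}v_0^\pm\bigr\|_2=0 .
\]
\end{theorem}

\begin{remark}
The proof borrows the following ideas. Lemma~\ref{lem:mult} is a positive commutator estimate in the tradition of Putnam and Kato \cite{Kato}. Its source of positivity, the rank-one commutator $[x,\Pi]$, also underlies the eigenfunction identity of \cite[Proposition 5.1]{GL}. The splitting into a core and small tails is related to the decay argument of \cite{FR}, adapted in \cite{Chen}. Continuity of $\Fd q$ in the potential, in the strong operator topology, and the reduction to negative times appear in \cite{Chen}. For small mass, an $L^1\to L^\infty$ resolvent bound corresponding to Proposition~\ref{prop:inverse} is obtained by a Born series in \cite{KLMV}, where the identity \eqref{eq:free} below is also used. The ingredients that we have not seen elsewhere are Lemma~\ref{lem:mult} and the factorization \eqref{eq:nl-dollard}, which can be regarded as a form of the pseudo-conformal symmetry.
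\end{remark}

\subsection*{Structure of the paper}

Section~\ref{sec:prelim} constructs the generalized eigenfunctions and proves that $\NF$ is continuous. Section~\ref{sec:rep} derives \eqref{eq:nl-dollard} from the explicit formula. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout this section $q\in L^2(\R)$ is arbitrary, and the positive constants $C$ and $r$ depend only on the function $|q|$.

\subsection{Generalized eigenfunctions}

For a bounded real function $\phi$, let $C_\phi:=-i[\phi,\Pi]$. This is a self-adjoint operator on $L^2(\R)$, and
\begin{equation}\label{eq:Cphi}
\langle C_\phi g,g\rangle=2\im\int_\R\phi\,\bar g\,\Pi g\,dx .
\end{equation}
Since $\Pi=\frac12(I+iH)$, where $H$ is the Hilbert transform, we have $C_\phi=\frac12[\phi,H]$. Hence $\|C_\phi\|\le\|\phi\|_\infty$, and
\begin{equation}\label{eq:kernel}
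C_\phi g(x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_\R\frac{\phi(x)-\phi(y)}{x-y}\,g(y)\,dy .
\end{equation}
The kernel would be a positive constant for the unbounded function $\phi(x)=x$. The next lemma provides a bounded substitute. It is where the defocusing sign matters.

\begin{lemma}[The multiplier]\label{lem:mult}
There is a bounded, nondecreasing, absolutely continuous function $\phi\ge0$, depending only on $|q|$, such that
\begin{equation}\label{eq:mult}
Q_\phi:=\int_\R\phi'|\psi|^2\,dx+\langle C_\phi g,g\rangle\ \ge\ \|g\|_2^2
\end{equation}
for all $\psi\in L^\infty(\R)$ and $g\in L^2(\R)$ with $|g|\le|q||\psi|$.
\end{lemma}

\begin{proof}
The quantity $Q_\phi$ is linear in $\phi$ and vanishes when $\phi$ is constant.

\medskip\noindent\textbf{Step 1: choice of a radius.}
This is a rising sun argument. Put $\delta:=(3+2\|q\|_2^2)^{-1}$ and $\nu(s):=\int_{|x|<s}|q|^2\,dx$. Fix $s_0\ge1$ with $\nu(\infty)-\nu(s_0)<\delta$. The continuous function $\nu(s)+\delta s_0/s$ is larger at $s_0$ than at infinity, so it attains its maximum over $[s_0,\infty)$ at some point $\rho$. Therefore
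\begin{equation}\label{eq:sun}
\nu(s)-\nu(\rho)\le\delta s_0\Bigl(\frac1\rho-\frac1s\Bigr)\le\delta\Bigl(1-\frac\rho s\Bigr),\qquad s\ge\rho .
\end{equation}
Write
\[
g_0:=g\mathbf 1_{|x|\le\rho},\qquad g_1:=g\mathbf 1_{|x|>\rho},\qquad a:=\|\psi\|_{L^2(-\rho,\rho)},\qquad b:=\|g_1\|_2 .
\]

\medskip\noindent\textbf{Step 2: control of $a$ and $b$.}
Define $\phi_1$ by
\[
\phi_1(0)=0,\qquad \phi_1'=\mathbf 1_{|x|\le\rho}+\frac\rho\delta\,|q|^2\,\mathbf 1_{|x|>\rho}.
\]
Then $\phi_1(x)=x$ for $|x|\le\rho$. For $|x|>\rho$, \eqref{eq:sun} gives
\[
0\le|\phi_1(x)|-\rho\le\rho\Bigl(1-\frac\rho{|x|}\Bigr)\le\min\{\rho,\ |x|-\rho\}.
\]
Thus $\|\phi_1\|_\infty\le2\rho$, and the quotient $k(x,y):=\frac{\phi_1(x)-\phi_1(y)}{x-y}$ satisfies
\[
0\le k(x,y)\le\min\Bigl\{1,\frac{3\rho}{|x-y|}\Bigr\},\qquad x\in\R,\ |y|\le\rho .
\]
In particular $\|k(\cdot,y)\|_2^2\le12\rho$ for $|y|\le\rho$. Also $k=1$ on $[-\rho,\rho]^2$, and $\|g_0\|_1\le\|q\|_2\,a$. By \eqref{eq:kernel} and Minkowski's inequality,
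\[
\langle C_{\phi_1}g_0,g_0\rangle=\frac1{2\pi}\Bigl|\int_\R g_0\Bigr|^2\ge0,\qquad
\|C_{\phi_1}g_0\|_2\le\frac{\sqrt{12\rho}}{2\pi}\|g_0\|_1\le\sqrt\rho\,\|q\|_2\,a .
\]
Moreover $|\langle C_{\phi_1}g_1,g_1\rangle|\le2\rho b^2$. Using $2\sqrt\rho\,\|q\|_2ab\le\frac12a^2+2\rho\|q\|_2^2b^2$, the definition of $\delta$, and $\rho\ge1$, we obtain
\begin{equation}\label{eq:Q1}
Q_{\phi_1}\ge a^2+\frac\rho\delta b^2-2\sqrt\rho\,\|q\|_2\,ab-2\rho b^2\ge\frac12a^2+\rho b^2\ge\frac12(a^2+b^2).
\end{equation}

\medskip\noindent\textbf{Step 3: the large values of $q$.}
Choose $N\ge1$ with $\int_{|q|>N}|q|^2\le\frac12$, and put $\phi_2(x):=\int_0^x|q|^2\mathbf 1_{|q|>N}\,dy$. Then $\|C_{\phi_2}\|\le\frac12$, so
\begin{equation}\label{eq:Q2}
Q_{\phi_2}\ge\int_{|q|>N}|g|^2-\frac12\|g\|_2^2=\frac12\|g\|_2^2-\int_{|q|\le N}|g|^2\ge\frac12\|g\|_2^2-N^2(a^2+b^2).
\end{equation}
By \eqref{eq:Q1} and \eqref{eq:Q2}, the function $4N^2\phi_1+2\phi_2$ satisfies \eqref{eq:mult}. Adding a constant makes it nonnegative.
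\end{proof}

We apply the lemma to the equation $(L_q-\zeta)\psi=f$. For $\im\zeta\le0$ and $F\in L^1(\R)$, define
\[
R_\zeta F(x):=-i\int_x^\infty e^{i\zeta(x-y)}F(y)\,dy,\qquad A_q(\zeta):=V_qR_\zeta .
\]
The function $R_\zeta F$ is locally absolutely continuous, and
\begin{equation}\label{eq:R}
(D-\zeta)R_\zeta F=F,\qquad |R_\zeta F(x)|\le\int_x^\infty|F|\,dy .
\end{equation}
Hence $A_q(\zeta)$ is bounded on $L^1(\R)$. For $p\in L^2(\R)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:diffA}
\|(A_p(\zeta)-A_q(\zeta))F\|_1\le\|p-q\|_2\|\bar pR_\zeta F\|_2+\|q\|_2\|(\bar p-\bar q)R_\zeta F\|_2 ,
\end{equation}
and in particular
\begin{equation}\label{eq:normA}
\|A_p(\zeta)-A_q(\zeta)\|_{L^1\to L^1}\le(\|p\|_2+\|q\|_2)\|p-q\|_2 .
\end{equation}

\begin{proposition}[Uniform invertibility]\label{prop:inverse}
There are $C,r>0$ such that, whenever $\|p-q\|_2\le r$ and $\im\zeta\le0$, the operator $I+A_p(\zeta)$ is invertible on $L^1(\R)$ and
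\[
\|(I+A_p(\zeta))^{-1}\|_{L^1\to L^1}\le C .
\]
For each $f\in L^1(\R)$, the map $\zeta\mapsto(I+A_q(\zeta))^{-1}f$ is continuous from $\{\im\zeta\le0\}$ to $L^1(\R)$.
\end{proposition}

\begin{proof}
Let $0\le\theta\le1$ and $F\in L^1(\R)$, and put
\[
f:=(I+\theta A_q(\zeta))F,\qquad \psi:=R_\zeta F,\qquad g:=\sqrt\theta\,\bar q\psi .
\]
Then $F=f-\sqrt\theta\,q\,\Pi g$, so $\bar\psi F=\bar\psi f-\bar g\,\Pi g$. Since $\psi'=i\zeta\psi+iF$ and $\im\zeta\le0$,
\[
(|\psi|^2)'=-2(\im\zeta)|\psi|^2-2\im(\bar\psi F)\ge2\im(\bar g\,\Pi g)-2\im(\bar\psi f).
\]
With $\phi\ge0$ from Lemma~\ref{lem:mult}, it follows that
\[
(\phi|\psi|^2)'\ge\phi'|\psi|^2+2\phi\im(\bar g\,\Pi g)-2\phi\im(\bar\psi f).
\]
Integrate over $[-s,s]$ and let $s\to\infty$. The right side is integrable on $\R$. The integral of the left side is at most $\phi(s)|\psi(s)|^2$, which tends to zero by \eqref{eq:R}. By \eqref{eq:Cphi} and \eqref{eq:mult},
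\[
\|g\|_2^2\le Q_\phi\le2\im\int_\R\phi\,\bar\psi f\,dx\le2\|\phi\|_\infty\|F\|_1\|f\|_1 .
\]
Consequently
\[
\|F\|_1\le\|f\|_1+\|q\|_2\|g\|_2\le\|f\|_1+\tfrac12\|F\|_1+\|q\|_2^2\|\phi\|_\infty\|f\|_1 ,
\]
which gives
\[
\|F\|_1\le C_0\|(I+\theta A_q(\zeta))F\|_1,\qquad C_0:=2+2\|q\|_2^2\|\phi\|_\infty .
\]
Whenever $I+\theta A_q(\zeta)$ is invertible, its inverse therefore has norm at most $C_0$. Starting from $\theta=0$ and using Neumann series with a fixed step in $\theta$, we reach $\theta=1$. This proves the first claim for $p=q$. The claim for nearby $p$ follows from \eqref{eq:normA} and one more Neumann series.

Finally, $R_\zeta F(x)$ is continuous in $\zeta$ and bounded by $\|F\|_1$. By dominated convergence, $\bar qR_\zeta F$ is continuous in $\zeta$ with values in $L^2$. Hence $A_q(\zeta)$ is strongly continuous. The uniformly bounded inverses are then strongly continuous by the resolvent identity.
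\end{proof}

The generalized eigenfunctions are obtained by duality. Write $e_\lambda(x):=e^{i\lambda x}$.

\begin{corollary}[Generalized eigenfunctions]\label{cor:jost}
For each $\lambda\in\R$, problem \eqref{eq:jost} has exactly one bounded solution $m_q=m_q(\cdot,\lambda)$. It satisfies
\begin{equation}\label{eq:dual}
\langle(I+A_q(\lambda))F,m_q\rangle=\widehat F(\lambda),\qquad F\in L^1(\R).
\end{equation}
If $\|p-q\|_2\le r$, then, uniformly in $\lambda$,
\begin{equation}\label{eq:mbound}
\|m_p\|_\infty\le C,\qquad \|m_p-m_q\|_\infty\le C\|p-q\|_2 .
\end{equation}
If $q\in L^2_+(\R)$, then $m_q\in L^\infty_+(\R)$ for $\lambda>0$, and $m_q=e_\lambda$ for $\lambda<0$.
\end{corollary}

\begin{proof}
For $m\in L^\infty$ we have $V_qm\in L^1$, so \eqref{eq:jost} is equivalent to
\[
m(x)+i\int_{-\infty}^xe^{i\lambda(x-y)}V_qm(y)\,dy=e_\lambda(x).
\]
By Fubini's theorem this reads $(I+A_q(\lambda)^*)m=e_\lambda$, where the adjoint is taken for the pairing of $L^1$ with $L^\infty$. Proposition~\ref{prop:inverse} gives existence, uniqueness, \eqref{eq:dual}, and the first bound in \eqref{eq:mbound}. The second bound follows from \eqref{eq:normA} and
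\[
m_p-m_q=(I+A_p(\lambda)^*)^{-1}(A_q(\lambda)-A_p(\lambda))^*m_q .
\]

Now let $q\in L^2_+(\R)$. Then $V_qm_q$ is a product of two functions in $L^2_+(\R)$, so $(\xi-\lambda)\widehat{m_q}=-\widehat{V_qm_q}$ vanishes on $(-\infty,0)$. For $\lambda>0$ this gives $m_q\in L^\infty_+(\R)$. For $\lambda<0$ we have $\Pi(\bar qe_\lambda)=0$, so $e_\lambda$ solves \eqref{eq:jost}.
\end{proof}

\subsection{The distorted Fourier transform}

Let $f\in L^1(\R)$. Applying \eqref{eq:dual} to $F=F_\lambda$ and to $F=f$ gives two expressions for the transform \eqref{eq:Fd}:
\begin{align}
\Fd qf(\lambda)&=\widehat{F_\lambda}(\lambda),\qquad\text{where }F_\lambda:=(I+A_q(\lambda))^{-1}f,\label{eq:F1}\\
\Fd qf(\lambda)&=\widehat f(\lambda)-\langle A_q(\lambda)f,m_q(\cdot,\lambda)\rangle .\label{eq:F2}
\end{align}
The first shows that $\Fd qf$ is continuous in $\lambda$. The second yields the $L^2$ theory that we need.

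\begin{proposition}[Continuity in the potential]\label{prop:cont}
The map $\Fd q$ extends from $L^1\cap L^2$ to a bounded operator on $L^2(\R)$. If $\|p-q\|_2\le r$, then
\begin{equation}\label{eq:lip}
\|\Fd p-\Fd q\|_{L^2\to L^2}\le C\|p-q\|_2,\qquad \|\NF(p)-\NF(q)\|_2\le C\|p-q\|_2 .
\end{equation}
If $q\in L^2_+(\R)$, then $\NF(q)$ vanishes almost everywhere on $(-\infty,0)$.
\end{proposition}

\begin{proof}
Let $f\in L^1\cap L^2$. For each $x$, $|R_\lambda f(x)|$ is the modulus of the Fourier transform of $f\mathbf 1_{(x,\infty)}$ at $\lambda$. By the ordinary Plancherel theorem,
\[
\int_\R\|hR_\lambda f\|_2^2\,d\lambda\le2\pi\|h\|_2^2\|f\|_2^2,\qquad h\in L^2(\R).
\]
Inserting this in \eqref{eq:diffA}, we find, for all $p,q\in L^2(\R)$,
\begin{equation}\label{eq:smooth}
\Bigl(\int_\R\|(A_p(\lambda)-A_q(\lambda))f\|_1^2\,d\lambda\Bigr)^{1/2}\le\sqrt{2\pi}\,(\|p\|_2+\|q\|_2)\|p-q\|_2\|f\|_2 .
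\end{equation}
The case $p=0$ bounds $A_q(\lambda)f$ in $L^2_\lambda L^1_x$ by $\sqrt{2\pi}\|q\|_2^2\|f\|_2$. Together with \eqref{eq:F2} and \eqref{eq:mbound}, this gives $\|\Fd qf\|_2\le C\|f\|_2$. Next, by \eqref{eq:F2},
\[
(\Fd p-\Fd q)f(\lambda)=-\langle(A_p(\lambda)-A_q(\lambda))f,m_p\rangle-\langle A_q(\lambda)f,m_p-m_q\rangle .
\]
So \eqref{eq:smooth} and \eqref{eq:mbound} give the first inequality in \eqref{eq:lip}. The second follows from
\[
\NF(p)-\NF(q)=(\Fd p-\Fd q)p+\Fd q(p-q).
\]
Finally, if $q\in L^2_+$ and $f\in L^1\cap L^2_+$, then $\Fd qf(\lambda)=\widehat f(\lambda)=0$ for $\lambda<0$ by Corollary~\ref{cor:jost}. By density, $\Fd qf$ vanishes almost everywhere on $(-\infty,0)$ for every $f\in L^2_+$, including $f=q$.
\end{proof}

\section{Distorted Fourier representation of the explicit formula}\label{sec:rep}

The link between the flow and the operators of Section~\ref{sec:prelim} is the identity
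\begin{equation}\label{eq:gauge}
M_t\,(x+2tD-z)=2t\Bigl(D-\frac z{2t}\Bigr)M_t .
\end{equation}
Conjugation by $M_t$ thus removes the position operator from \eqref{eq:explicit}, while it changes the potential from $u_0$ to $M_tu_0$.

\begin{proposition}[Nonlinear Dollard factorization]\label{prop:factor}
Let $u$ be the solution of \eqref{eq:CM} with initial datum $u_0\in L^2_+(\R)$. Then $u(t)=\Dt\,\NF(M_tu_0)$ for every $t<0$.
\end{proposition}

\begin{proof}
Fix $t<0$. Both sides are continuous functions of $u_0\in L^2_+(\R)$, by Theorem~\ref{thm:gwp} and Proposition~\ref{prop:cont}. We may therefore assume that $u_0\in\mathcal S_+(\R)$. Put $q:=M_tu_0$.

\medskip\noindent\textbf{Step 1: the free resolvent.}
For $z\in\C_+$, set
\[
\psi:=(X^*+2tL_{u_0}-z)^{-1}u_0,\qquad G:=u_0-2tV_{u_0}\psi\in L^1(\R)\cap L^2_+(\R).
\]
By \eqref{eq:realization}, $(i\partial_\xi+2t\xi-z)\widehat\psi=\widehat G$ on $(0,\infty)$. Define $\Psi$ by
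\[
\widehat\Psi(\xi):=i\int_\xi^\infty e^{it(\xi^2-\eta^2)+iz(\eta-\xi)}\widehat G(\eta)\,d\eta,\qquad \xi\in\R .
\]
Young's inequality shows that $\Psi\in L^2(\R)$. Moreover $\widehat\Psi$ solves the same differential equation on the whole line, that is,
\begin{equation}\label{eq:Psi}
(x+2tD-z)\Psi=G
\end{equation}
in distributions. The homogeneous solution $e^{it\xi^2-iz\xi}$ is not in $L^2(0,\infty)$, so $\psi=\Pi\Psi$. The explicit formula \eqref{eq:explicit} now reads
\begin{equation}\label{eq:free}
u(t,z)=\frac{\widehat\Psi(0)}{2\pi i}=\frac1{2\pi}\int_0^\infty e^{iz\eta-it\eta^2}\widehat G(\eta)\,d\eta=(e^{it\partial_x^2}G)(z).
\end{equation}

\medskip\noindent\textbf{Step 2: conjugation by $M_t$.}
Put $\zeta:=z/2t$, so that $\im\zeta<0$, and let $F:=M_tG$. By \eqref{eq:gauge} and \eqref{eq:Psi}, $(D-\zeta)(2tM_t\Psi)=F$. Since $R_\zeta F\in L^2$ and $D-\zeta$ is injective on $L^2$, we get
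\[
2tM_t\Psi=R_\zeta F .
\]
Both $\bar u_0$ and $\Psi-\psi$ have only nonpositive frequencies, hence so does their product. Therefore
\[
2t\,\Pi(\bar u_0\psi)=2t\,\Pi(\bar u_0\Psi)=\Pi(\bar q\,R_\zeta F).
\]
Multiplying the definition of $G$ by $M_t$ gives $F=q-A_q(\zeta)F$. In other words,
\[
F=F_\zeta:=(I+A_q(\zeta))^{-1}q,\qquad\text{and by \eqref{eq:dollard},}\qquad e^{it\partial_x^2}G=\Dt\widehat{F_\zeta}.
\]

\medskip\noindent\textbf{Step 3: boundary values.}
Fix $y\in\R$, put $\lambda:=y/2t$, and take $z=y+i\varepsilon$. With $P_\varepsilon$ the Poisson kernel, \eqref{eq:free} becomes
\[
u(t,y+i\varepsilon)=\bigl(P_\varepsilon*\Dt\widehat{F_\zeta}\bigr)(y),\qquad \zeta=\lambda+\frac{i\varepsilon}{2t}.
\]
As $\varepsilon\to0_+$, Proposition~\ref{prop:inverse} gives $F_\zeta\to F_\lambda$ in $L^1$. Hence $\Dt\widehat{F_\zeta}$ converges uniformly to the bounded continuous function $\Dt\widehat{F_\lambda}$, and
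\[
\lim_{\varepsilon\to0_+}u(t,y+i\varepsilon)=(\Dt\widehat{F_\lambda})(y)=(4\pi it)^{-1/2}e^{iy^2/4t}\,\widehat{F_\lambda}(\lambda).
\]
The left side equals $u(t,y)$ for almost every $y$. By \eqref{eq:F1}, $\widehat{F_\lambda}(\lambda)=\NF(q)(\lambda)$, so the right side is $(\Dt\NF(q))(y)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the last assertion of Proposition~\ref{prop:cont}, $\widehat{v_0^-}=\NF(u_0)$ on the whole line. Proposition~\ref{prop:factor} and \eqref{eq:dollard} give, for $t<0$,
\begin{align*}
\bigl\|u(t)-e^{it\partial_x^2}v_0^-\bigr\|_2
&=(2\pi)^{-1/2}\bigl\|\NF(M_tu_0)-\widehat{M_tv_0^-}\bigr\|_2\\
&\le(2\pi)^{-1/2}\|\NF(M_tu_0)-\NF(u_0)\|_2+\|M_tv_0^--v_0^-\|_2 .
\end{align*}
By dominated convergence, $M_tf\to f$ in $L^2$ as $t\to-\infty$, for every $f\in L^2$. Since $\NF$ is continuous, both terms tend to zero.

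For positive times, note that $\widehat{f^\sharp}=\overline{\widehat f}$. So $f\mapsto f^\sharp$ is an antilinear isometry that preserves products and commutes with $D$ and $\Pi$. It follows that $t\mapsto u(-t)^\sharp$ is the solution of \eqref{eq:CM} with initial datum $u_0^\sharp$. This is a direct computation for smooth data, and it extends to $L^2_+(\R)$ by Theorem~\ref{thm:gwp}. Applying the negative-time result to this solution, we obtain
\[
\bigl\|u(t)-e^{it\partial_x^2}v_0^+\bigr\|_2=\bigl\|u(t)^\sharp-e^{-it\partial_x^2}v_{0,\sharp}^-\bigr\|_2\longrightarrow0\qquad\text{as }t\to+\infty .\qedhere
\]
\end{proof}

\begin{remark}
The constants of Section~\ref{sec:prelim} depend only on $|q|$, and $|M_tu_0|=|u_0|$. Proposition~\ref{prop:factor} and the reflection above therefore give two further estimates, with $C$ and $r$ depending only on $|u_0|$. By \eqref{eq:lip}, any solution $w$ with $\|w(0)-u_0\|_2\le r$ satisfies
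\[
\sup_{t\in\R}\|w(t)-u(t)\|_2\le C\|w(0)-u_0\|_2 .
\]
By \eqref{eq:mbound}, if also $u_0\in L^1(\R)$, then $\|u(t)\|_\infty\le C|t|^{-1/2}\|u_0\|_1$ for $t\neq0$. For small mass, this decay was proved in \cite{KLMV}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Chen} X.~Chen, \emph{Scattering of the defocusing Calogero--Moser derivative nonlinear Schr\"odinger equation}, arXiv:2511.06432.

\bibitem{FR} R.~L.~Frank and L.~Read, \emph{Jost solutions and direct scattering for the continuum Calogero--Moser equation}, arXiv:2510.11403.

\bibitem{GGM} L.~Gassot, P.~G\'erard and P.~D.~Miller, \emph{A proof of the soliton resolution conjecture for the Benjamin--Ono equation}, arXiv:2601.10488.

\bibitem{Ger} P.~G\'erard, \emph{An explicit formula for the Benjamin--Ono equation}, Tunis. J. Math. \textbf{5} (2023), 593--603.

\bibitem{GL} P.~G\'erard and E.~Lenzmann, \emph{The Calogero--Moser derivative nonlinear Schr\"odinger equation}, Comm. Pure Appl. Math. \textbf{77} (2024), 4008--4062.

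\bibitem{Had} S.~Hadama, \emph{Small-data $L^2$ theory for the intermediate NLS and the Calogero--Moser derivative NLS}, arXiv:2608.01138.

\bibitem{Kato} T.~Kato, \emph{Smooth operators and commutators}, Studia Math. \textbf{31} (1968), 535--546.

\bibitem{KLMV} R.~Killip, T.~Laurens, J.~Murphy and M.~Vi\c san, \emph{Dispersive decay and scattering for continuum Calogero--Moser models}, arXiv:2609.12985.

\bibitem{KLV} R.~Killip, T.~Laurens and M.~Vi\c san, \emph{Scaling-critical well-posedness for continuum Calogero--Moser models on the line}, Commun. Amer. Math. Soc. \textbf{5} (2025), 284--320.

\bibitem{KK} T.~Kim and S.~Kwon, \emph{Soliton resolution for Calogero--Moser derivative nonlinear Schr\"odinger equation}, arXiv:2408.12843.

\bibitem{Pel} D.~Pelinovsky, \emph{Intermediate nonlinear Schr\"odinger equation for internal waves in a fluid of finite depth}, Phys. Lett. A \textbf{197} (1995), 401--406.

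\bibitem{TZ} S.-F.~Tian and T.~Zhang, \emph{Soliton resolution conjecture for the Calogero--Moser derivative nonlinear Schr\"odinger equation in the scaling-critical space}, arXiv:2609.39471.

\end{thebibliography}

\end{document}
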